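\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\QM}{\mathfrak{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
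\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Twisted Quasimaps of Arbitrary Genus and Symplectic Duality for Hypertoric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the vanishing cycle cohomology of the moduli of twisted quasimaps from a smooth projective curve of any genus $g$ to a hypertoric variety. For $g=0$ and one distinguished twist, McBreen, Sheshmani and Yau described it by a tilting module over the periodic Coulomb branch. For a general twist in genus $g$, we show that it is the cohomology of a finite explicit complex, formed from the genus zero groups and $g$ copies of a module attached to the core of the periodic Coulomb branch. In particular, the Betti numbers do not depend on the curve. The Hodge-refined generating function is the genus zero series multiplied by the $g$th power of a Kirchhoff polynomial. For an arbitrary twist we give a similar complex with coefficients in perverse sheaves. No mass deformation is made, and the cohomology can be impure.
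\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic resolutions often come in dual pairs $X,X^!$, which appear in physics as the Higgs and Coulomb branches of a three-dimensional gauge theory \cite{BLPW}. One strand of this duality seeks to describe the cohomology of spaces of quasimaps to $X$ by the representation theory of $X^!$. An early instance is the work of Finkelberg and Kuznetsov on flag varieties \cite{FK}. Actions of Coulomb branch algebras on the cohomology of based quasimaps from $\PP^1$ were constructed in \cite{HKW} and, with vanishing cycle coefficients, in \cite{BT}.

For hypertoric $X$, McBreen, Sheshmani and Yau \cite{MSY} studied twisted quasimaps from $\PP^1$. For one distinguished twist, their main theorem identifies the cohomology of each moduli space with a weight space of a tilting module over the quantization of a periodic analogue $\mathcal{P}X^!$ of $X^!$. They deduce an explicit generating function.

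In positive genus the moduli spaces are usually singular and noncompact. The natural invariant is then the cohomology of a sheaf of vanishing cycles, as proposed by Nakajima \cite{Na}. Bullimore, Ferrari and Kim \cite{BFK} compute a version deformed by a real mass, which reduces the problem to torus fixed loci. For $X=T^\vee\PP^n$, Chaban \cite{Ch} lets the twist range over all successive extensions of given line bundles, and identifies the cohomology of the resulting stack with local cohomology of a vector bundle on $X^!$. Both answers are pure and are assembled from fixed loci. The cohomology of the moduli space itself is a different object. It can be impure and larger than that of the fixed locus (Example \ref{ex:impure}).

In this paper we compute that cohomology, for every hypertoric variety and every genus. Let $X$ be defined by tori $G\to(\C^\times)^E\to T$, and let $C$ be a smooth connected projective curve of genus $g$. A twist is a $T$-bundle $M$ on $C$. A vector $\delta\in\Z^E$ records the degrees of both the quasimap and the twist. We write $\cH^\bullet_\delta(C,M)$ for the compactly supported vanishing cycle cohomology of the moduli space. Ordinary cohomology is its dual.

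The answer has two ingredients. The first is the sum $\sT=\bigoplus_\delta\sT_\delta$ of the genus zero groups, a module over $\C[U_e,V_e:e\in E]$. For $\delta$ in the cocharacter lattice of $G$, the $\sT_\delta$ are the weight spaces of the tilting module of \cite{MSY}. The second is a finite-dimensional space $\sB$ with anticommuting operators $\epsilon_e^\pm$. It is the cohomology of the pairwise intersections of the core components of $\mathcal{P}X^!$, taken modulo translation, and the operators are signed restriction and Gysin maps.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
For every $C$, every general twist $M$ and every $\delta$, the space $\cH^\bullet_\delta(C,M)$ is the cohomology of the finite complex
\[
\bigoplus_{j\in\Z^E}(\sB^{\otimes g})_j\otimes\sT^\bullet_{\delta-j},
\qquad
d=\sum_{e\in E}\bigl(\epsilon_e^+\otimes V_e+\epsilon_e^-\otimes U_e\bigr).
\]
\end{theorem}

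On each curve the general twists form a dense Zariski open set (Definition \ref{def:general}), and in genus zero all twists are general. Let $\Upsilon_g(z,\tau)$ be the generating function of the Hodge-refined Euler characteristics of these groups. Let $\mathbb{B}^!$ be the set of subsets of $E$ whose weights form a basis of $\fg^\vee$.

\begin{theorem}[Theorem \ref{thm:explicit}]\label{thm:B}
We have $\Upsilon_g=\Psi^g\,\Upsilon_0$, where
\[
\Psi(z,\tau)=\sum_{b\in\mathbb{B}^!}\ \prod_{e\in b}\bigl(z_e+z_e^{-1}-\tau-\tau^{-1}\bigr)
\]
and $\Upsilon_0$ is given by \eqref{eq:zero}.
\end{theorem}

When $X$ comes from a graph, $\mathbb{B}^!$ is the set of spanning trees and $\Psi$ is a Kirchhoff polynomial. A $g$th power of a determinant is familiar as the handle-gluing factor in the residue formulae for twisted indices \cite{BZ,CK}. Theorem \ref{thm:A} realizes handle gluing on cohomology.

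One would like to drop the word `general'. No formula independent of the curve can do this, since for special twists the Betti numbers depend on the Brill--Noether theory of $C$ (Example \ref{ex:special}). The following statement does hold for all twists. Let $J$ be the Jacobian of $C$, so that a twist has a class $[M]$ in $J_T=J\otimes\ft_\Z$.

\begin{theorem}[Theorem \ref{thm:all}]\label{thm:C}
There are explicit perverse sheaves $\cN_j$ on $J_T$, with operators $\epsilon_e^\pm$, with the following property. For every twist $M$, the space $\cH^\bullet_\delta(C,M)$ is the cohomology of the stalk at $[M]$ of $\bigl(\bigoplus_j\cN_j\otimes\sT^\bullet_{\delta-j},\,d\bigr)[-\dim J_T]$.
\end{theorem}

The argument runs as follows.
\[
\begin{array}{c}
\text{Vanishing cycles on quasimap spaces}\\ \downarrow\\
\text{Exterior powers of a tilting sheaf on }C\text{, coupled to }\sT\\ \downarrow\\
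\text{Degeneration to }g\text{ elliptic curves}\\ \downarrow\\
\text{The core of }\mathcal{P}X^!
\end{array}
\]
The tilting sheaf is Beilinson's maximal extension \cite{Be}. Exterior convolution powers of the constant sheaf on $C$ were studied by Weissauer \cite{We}. The advantage of the tilting sheaf is that its powers stay perverse under all direct images, by an argument taken from \cite{BBM}. When $X$ is a point, our theorems reduce to Macdonald's results on symmetric products \cite{Mac}, which we use in the proofs. We do not give a closed formula for the ranks of the differentials in Theorem \ref{thm:A}, and we do not treat nonabelian gauge groups.

Section 2 sets up the linear algebra and the module $\sT$, and Section 3 defines the invariants. Section 4 proves Theorem \ref{thm:C}. Section 5 brings in the periodic space and proves Theorems \ref{thm:A} and \ref{thm:B}.

\section{Hypertoric varieties and linear complexes}

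\subsection{Hypertoric data}

Fix an ordered set $E$ of size $n$ and an exact sequence of tori
\[
1\to G\to D=(\C^\times)^E\to T\to1,\qquad k=\dim G,\quad r=\dim T.
\]
Let $w_e\in\fg_\Z^\vee$ be the weights of $G$ on $\C^E$, and $1_e\in\Z^E$ the coordinate vectors. As in \cite{MSY}, we assume unimodularity: for each $b\in\mathbb{B}^!$, the $w_e$ with $e\in b$ form a $\Z$-basis. Fix a character $\eta$ of $G$ lying in no proper subspace spanned by weights.

A point $(x,y)\in T^\vee\C^E$ is \emph{stable} if $\eta$ lies in the cone spanned by the $w_e$ with $x_e\ne0$ and the $-w_e$ with $y_e\neq0$. We use the same definition when the $x_e,y_e$ are vectors. The group $G$ acts freely on stable points, and $X$ is the quotient of the stable part of $\{\sum_e x_ey_ew_e=0\}$. Put
\[
\ft^\vee_\eta=\Bigl\{m\in\R^E:\sum_e m_ew_e=\eta\Bigr\}.
\]

\subsection{Linear complexes}

Let $S=\C[U_e,V_e:e\in E]$. We give $U_e,V_e$ \emph{weights} $1_e,-1_e$ and \emph{degree} one. We identify $\C[\fd]=H^\bullet(BD)$ with the subring generated by the $u_e=U_eV_e$. Then $S\otimes_{\C[\fd]}\C[\fg]$ is the coordinate ring of the zero fibre of the moment map defining $X^!$.

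\begin{definition}
An \emph{exterior module} in a $\C$-linear category is a finite sum $\sN=\bigoplus_{j\in\Z^E}\sN_j$ with square-zero, pairwise anticommuting operators $\epsilon_e^\pm$ of weight $\pm1_e$. For an $S$-module $\mathsf M$ graded by weight and degree, define the complex $\sN\ltimes\mathsf M$ by
\[
(\sN\ltimes\mathsf M)^i_\delta=\bigoplus_j\sN_j\otimes\mathsf M^i_{\delta-j},
\qquad d=\sum_e\bigl(\epsilon_e^+\otimes V_e+\epsilon^-_e\otimes U_e\bigr).
\]
\end{definition}

This is the Bernstein--Gelfand--Gelfand construction. Exterior modules are tensored by the Leibniz rule, with $\sN_j$ of parity $\sum_e j_e$. Conjugation by $(-1)^{j_e}$ negates both $\epsilon_e^+$ and $\epsilon_e^-$, so a constant shift of parity on a tensor factor is harmless.

We call two exterior modules \emph{equivalent} if they become isomorphic after all the $\epsilon_e^+$ are multiplied by one nonzero scalar and all the $\epsilon_e^-$ by another. Equivalent modules give isomorphic complexes: rescale $\sN_j\otimes\mathsf M^i$ by $\lambda^i\mu^{\sum j_e}$ for suitable $\lambda,\mu$.

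\subsection{The genus zero module}

For $\delta\in\Z^E$ let $W_\delta=\bigoplus_e\C^{|\delta_e|}$, where $D$ acts on the $e$th summand with weight $\sgn(\delta_e)1_e$. The quotient $Q_\delta=W_\delta/\!\!/_\eta G$ is empty or a smooth semiprojective toric variety of dimension $|\delta|-k$, where $|\delta|=\sum_e|\delta_e|$. Set
\[
\sT_\delta^i=H_c^{i+|\delta|-k}(Q_\delta,\C).
\]
We define $U_e:\sT_\delta\to\sT_{\delta+1_e}$, and $V_e$ in the opposite direction, as follows. If $\delta_e\ge0$, then $Q_\delta$ is a divisor in $Q_{\delta+1_e}$; we let $U_e$ be the Gysin map and $V_e$ the restriction. If $\delta_e<0$, the inclusion is reversed; we let $U_e$ be the restriction and $V_e$ minus the Gysin map.

We shall need an algebraic description of $\sT$, which also shows that it is an $S$-module. Let $S_1=\C[U,V]$. Let $\widetilde S$ be the sheaf of $S_1$-modules on $\R$ whose stalk at $0$ is
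\[
\widetilde S_0=S_1[U^{-1}]+S_1[V^{-1}]\subset\C[U^{\pm1},V^{\pm1}],
\]
and which is constant with stalk $\widetilde S_0/S_1[U^{-1}]$ on $\R_{>0}$ and $\widetilde S_0/S_1[V^{-1}]$ on $\R_{<0}$. The generization maps are the projections.

\begin{lemma}\label{lem:T}
The complex of bigraded $S$-modules
\[
R\Gamma_c\bigl(\ft_\eta^\vee,\widetilde S^{\boxtimes E}\bigr)\otimes^L_{\C[\fd]}\C[\fg]
\]
has homology only in position zero, where it is $\sT$ with degrees lowered by $k$.
\end{lemma}

\begin{proof}
The weight $\delta_e$ part of $\widetilde S_0$ is free over $\C[u]$, where $u=UV$. Its generator is $V^{-\delta_e}$ if $\delta_e\ge0$ and $U^{\delta_e}$ if $\delta_e\le0$, and has degree $-|\delta_e|$. Away from $0$, the stalk in this weight is $\C[u]/u^{|\delta_e|}$ on the half-line of sign $\sgn\delta_e$, and zero elsewhere. Thus, up to the shift $|\delta|$, the weight $\delta$ part of $\widetilde S^{\boxtimes E}$ is the sheaf of $U(1)^E$-equivariant cohomology groups of the fibres of the proper moment map $W_\delta\to\R^E$. Restriction preserves the generator, while a Gysin map multiplies it by the normal weight $\pm u_e$. So $U_e$ and $V_e$ act as specified above.

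Each monomial in $\widetilde S$ spans a constant sheaf on a point or a closed half-line. On $\ft^\vee_\eta$ we therefore have a direct sum of constant sheaves on closed polyhedra containing no lines, and these have no higher compactly supported cohomology. By the Leray spectral sequence, $R\Gamma_c$ in weight $\delta$ is $H^{\bullet+|\delta|}_{c,T}(Q_\delta)$, placed in position zero.

By the Bia\l{}ynicki-Birula decomposition, $Q_\delta$ has only even cohomology. So $H^\bullet_{c,T}(Q_\delta)$ is free over $\C[\ft]$, with fibre $H^\bullet_c(Q_\delta)$. The lemma follows, since $\C[\fg]=\C[\fd]\otimes^L_{\C[\ft]}\C$.
\end{proof}

\section{Twisted quasimaps and enumerative invariants}

\subsection{Twisted quasimaps as a critical locus}

\begin{definition}
Let $M$ be a $T$-bundle on $C$. An \emph{$M$-twisted quasimap} consists of a $D$-bundle $(L_e)_{e\in E}$, an isomorphism of the induced $T$-bundle with $M$, and sections
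\[
x_e\in H^0(L_e),\qquad y_e\in H^0(L_e^{-1}\otimes\omega_C),\qquad \sum_e x_ey_ew_e=0,
\]
which are stable at the generic point of $C$. We write $\QM_\delta(C,M)$ for the moduli of those with $\chi(L_e)=\delta_e$ for all $e$. We always assume that $M$ has the degree which this forces.
\end{definition}

For $C=\PP^1$ we have $\QM_\delta=Q_\delta$. The distinguished twist of \cite{MSY} is the one with $\delta\in\fg_\Z$.

Fix a point $c\in C$. We use it to identify each $\operatorname{Pic}^d(C)$ with $J$ and to normalize Poincar\'e bundles. Let $q:J^E\to J_T$ be the projection and $J_M=q^{-1}([M])$, a translate of $J\otimes\fg_\Z$. The stack of $D$-bundles of the given degree lifting $M$ is $J_M\times BG$.

Choose a large integer $\ell$. The maps $H^0(L_e(\ell c))\to H^0(L_e(\ell c)|_{\ell c})$ form a map of vector bundles $\rho_e:A_e^0\to A_e^1$ on $J$, with fibrewise kernel $H^0(L_e)$ and cokernel $H^1(L_e)$. The ranks are $\ell+\delta_e$ and $\ell$, and $A_e^1$ is filtered by trivial line bundles. Let $Y$ be the quotient by $G$ of the stable locus in the total space of $\bigoplus_e\bigl(A_e^0\oplus(A_e^1)^\vee\bigr)$ over $J_M$. It is smooth, with
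\begin{equation}\label{eq:dim}
\dim Y=(g-1)k+\sum_e\delta_e+2\ell n .
\end{equation}
It carries the function $f=\sum_ef_e$, where $f_e=\langle y_e,\rho_ex_e\rangle$.

The critical locus of $f$ is $\QM_\delta(C,M)$. Indeed, the derivatives in $y$ and $x$ impose $x_e\in H^0(L_e)$ and $y_e\in H^1(L_e)^\vee=H^0(L_e^{-1}\otimes\omega_C)$. At such a point the derivative along $J_M$ is, up to sign, the Serre pairing with $\sum_ex_ey_ew_e$. This presentation is standard; compare \cite{BFK}.

\subsection{Vanishing cycles}

We normalize the vanishing cycle functor $\phi_f$ to preserve perverse sheaves. Then $\phi_f\C_Y[\dim Y]$ is the Donaldson--Thomas sheaf for the usual orientation of a shifted cotangent stack \cite{Ki}. For a graded mixed Hodge structure $H$, put $\chi_t(H)=\sum_{i,p}(-1)^i\dim\operatorname{Gr}_F^pH^i\,t^p$. For a variety $Z$, put $\chi_t(Z)=\chi_t(H_c^\bullet(Z))$.

\begin{definition}
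With $t=\tau^2$, let
\[
\cH^i_\delta(C,M)=H_c^{i+\dim Y}(Y,\phi_f\C),\qquad
DT_\delta(C,M)=\tau^{-\dim Y}\chi_t\bigl(H_c^\bullet(Y,\phi_f\Q)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:half}
We have $R\Gamma_c(Y,\phi_f\C)\cong R\Gamma_c(\{\re f\ge0\},\C)$, and the $\chi_t$ of the left side is $\chi_t(f^{-1}(0))-\chi_t(f^{-1}(1))$.
\end{lemma}

\begin{proof}
The variety $Y$ is proper over the relative affine quotient $Y_0\to J_M$, and $f$ descends to $Y_0$. Scaling $(x,y)$ contracts $Y_0$ to $J_M$. The complex $\phi_f\C$ is the restriction of $R\Gamma_{\{\re f\ge0\}}\C_Y$ to $f^{-1}(0)$ \cite[Chapter VIII]{KS}. The direct images of these two complexes on $Y_0$ are $\R_{>0}$-conic and agree along $J_M$, so they have the same global cohomology. Verdier duality gives the first claim.

The second is the Hodge realization of \cite[Theorem B.1]{BBS}. That theorem gives the stated formula for a function on a smooth quasiprojective variety which is equivariant for a primitive character of a torus, provided some one-parameter subgroup has compact fixed locus and admits all limits at $0$. Apply it to the torus scaling $x$ and $y$ separately, and to its diagonal.
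\end{proof}

\section{Quasimaps and the tilting sheaf of a pointed curve}

We work with sheaves of complex vector spaces in the analytic topology, in dg enhanced derived categories. A bounded below complex of perverse sheaves determines an object of the derived category \cite[\S3.1]{BBD}. This construction commutes with external products, and with direct images under which the terms stay perverse.

Suppose a compact torus $K$ acts along the fibres of a map. By the \emph{equivariant direct image} we mean the complex of $H^\bullet(BK)$-modules whose stalks are the compactly supported equivariant cochains of the fibres. It commutes with base change and external products, and passing to a subtorus is derived extension of scalars; see \cite{BL}, or use the Cartan model. As $\C[u]$ is a free algebra, a $\C[u]$-module is determined up to isomorphism by its underlying object and the class of the endomorphism $u$.

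\subsection{Exterior powers of the tilting sheaf}

A perverse sheaf on $C$ equal to $\C[1]$ away from $c$ is given by a diagram $\C\xrightarrow{\mathrm{can}}\Phi\xrightarrow{\mathrm{var}}\C$ with zero composite \cite{Be}. Let $\Xi$ be the one for which this diagram is a short exact sequence. It is Verdier self-dual. Write $\one$ for the skyscraper at $c$, and $\Delta,\nabla$ for the $!$- and $*$-extensions of $\C[1]$ from $C\setminus c$. There are exact sequences
\[
0\to\Delta\to\Xi\xrightarrow{\pi}\one\to0,\qquad
0\to\one\xrightarrow{\iota}\Xi\to\nabla\to0,
\]
so $\Xi$ is tilting. The complex $\cK=[\one\xrightarrow{\iota}\Xi\xrightarrow{\pi}\one]$, in positions $0,1,2$, represents $\C_C$.

The evident maps $\cK\to\one\to\cK[2]$ are nonzero, because $\Delta$ and $\nabla$ are indecomposable. They are therefore nonzero multiples of the restriction and Gysin maps. We rescale $\pi$ so that their composite is cup product with the class of $c$.

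\begin{lemma}\label{lem:perverse}
For any morphism of varieties $h:C^l\to Z$, the complex $h_*\Xi^{\boxtimes l}$ is perverse.
\end{lemma}

\begin{proof}
The sheaf $\Xi^{\boxtimes l}$ is filtered by $!$-extensions of perverse sheaves from affine subvarieties. On these $h$ is affine, so $h_*\Xi^{\boxtimes l}$ lies in perverse degrees $\ge0$ by Artin's theorem \cite[\S4.1]{BBD}. It is also self-dual.
\end{proof}

Push these sheaves forward along the Abel--Jacobi map $C\to J$ sending $c$ to $0$, and form tensor constructions using convolution on $J$. The unit is $\one$. Let $\cF_d$ be the direct image on $J$ of the constant sheaf of the symmetric product $C^{(d)}$, with $\cF_d=0$ for $d<0$. Thus $\cF_d=\Sym^d\C_C$. Set
\[
\cE_j=\textstyle\bigwedge^{g+j}\Xi,\qquad \epsilon^+=\iota\wedge(-),\qquad \epsilon^-=\text{contraction with }\pi .
\]
The $\cE_j$ are perverse by Lemma \ref{lem:perverse}. The two operators anticommute, since $\pi\iota=0$.

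\begin{lemma}\label{lem:E}
We have $\cE_j=0$ for $|j|>g$. Each $\cE_j$ is an iterated extension of complexes $\cF_i[i]$ with $0\le i\le2g$. If $g=1$, then $(\cE_{-1},\cE_0,\cE_1)=(\one,\Xi,\one)$; the successive components of $\epsilon^+$ are $\iota,\pi$, and those of $\epsilon^-$ are $-\iota,\pi$.
\end{lemma}

\begin{proof}
If $g=0$, the direct image of $\Xi$ is a vector space of dimension $\chi(C,\Xi)=2g=0$. Suppose $g>0$. Contraction gives a triangle
\[
\textstyle\bigwedge^i\Delta\to\bigwedge^i\Xi\to\bigwedge^{i-1}\Delta .
\]
Here $\bigwedge^i\Delta$ is the $!$-direct image of $\C[i]$ from $(C\setminus c)^{(i)}$. For $i\ge2g$ this variety is a bundle of affine spaces of dimension $i-g$ over $J$. Then $\bigwedge^i\Delta=\C_J[2g-i]$ lies in perverse degree $i-g>0$. Hence the perverse sheaf $\bigwedge^i\Xi$ vanishes for $i>2g$.

The second claim holds because $\Xi$ has composition factors $\one,\C_C[1],\one$. For $g=1$ and $i=2$, the triangle shows that $\epsilon^-$ identifies $\bigwedge^2\Xi$ with the kernel $\iota(\one)$ of $\Delta\to\C_J[1]$. We may thus write it as $-\iota$. Anticommutation on $\Xi$ then forces $\epsilon^+=\pi$.
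\end{proof}

\subsection{A single edge}

In this subsection we fix one $e$ and drop it from the notation. Thus $\delta\in\Z$, and the line bundles have degree $d=\delta+g-1$. Let
\[
Z=\{\re\langle y,\rho x\rangle\ge0\}\subset A^0\oplus(A^1)^\vee,
\]
with $U(1)$ acting with weights $1,-1$. Choose Hermitian metrics and put $m=|x|^2-|y|^2$. Let $\cG_\delta$ be the equivariant direct image of $\C_Z[2\ell]$ under the map $Z\to J\times\R$ with second component $m$.

\begin{proposition}\label{prop:edge}
There is an isomorphism of $\C[u]$-modules on $J\times\R$
\[
\cG_\delta\cong(\cE\ltimes\widetilde S)_\delta[-d-1].
\]
\end{proposition}

\begin{proof}
A complex $\cG$ on $J\times\R$ which is constant along both open half-lines is the same as a diagram $\cG_{<0}\leftarrow\cG_0\to\cG_{>0}$ on $J$. Integrating with compact supports over $(-\infty,0]$, $\R$ and $[0,\infty)$ gives a second diagram
\[
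\cG^-\xleftarrow{r^-}\cG^\circ\xrightarrow{r^+}\cG^+ .
\]
This determines the first: $\cG_0$ is its homotopy pushout, and $\cG_{<0},\cG_{>0}$ are the cones of $\cG^-\to\cG_0$ and $\cG^+\to\cG_0$.

Let $\cR=\C_J\otimes\C[u]$. We let $u$ act on $\cF_d$ by the class of the divisor $c+C^{(d-1)}$. The class $1$ then gives a $\C[u]$-linear \emph{unit map} $\cR\to\cF_d$. Let $\eu\in H^\bullet(J)[u]$ be the equivariant Euler class of $A^0$. Since $\PP(A^0)=C^{(d+\ell)}$, the fibre of $\cR\to\cF_{d+\ell}$ is $\eu:\cR[-2\ell-2\delta]\to\cR$. We shall show that both sides of the proposition have the following properties.
\begin{enumerate}
\item[(i)] $\cG^-\cong\cR$, and $r^-$ is the fibre of the unit map $\cR\to\cF_d$.
\item[(ii)] There is an isomorphism $\cG^+\cong\cR[-2\delta]$ under which $\eu\cdot r^+=u^\ell r^-$.
\end{enumerate}

\emph{These properties determine the diagram.} The map $H^\bullet(J)[u]\to H^\bullet(C^{(d)})$ is surjective \cite{Mac}. By (i), $H^\bullet(J,\cG^\circ)$ is its kernel, and so is free over $\C[u]$. By Poincar\'e duality on $J$, the module $\operatorname{Hom}^\bullet_{\C[u]}(\cG^\circ,\cR)$ is a shift of its dual, and has no $u$-torsion. The class $\eu$ is a power of $u$ plus a nilpotent, so it divides a power of $u$ and acts injectively. Hence (ii) determines $r^+$.

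\emph{The geometric side.} The flow $(x,y)\mapsto(sx,s^{-1}y)$, $s>0$, preserves $Z$ and trivializes $m$ over each open half-line. It also fibres $Z\cap\{m\le0,\ x\ne0\}$ in closed half-lines, which have no compactly supported cohomology. So $r^-$ is restriction to the bundle $\{x=0\}$. Likewise $r^+$ is restriction to $\{y=0\}$. The Thom isomorphism gives $\cG^-=\cR$ and $\cG^+=\cR[-2\delta]$. Restricting further to the zero section gives $\eu\cdot r^+=(-u)^\ell r^-$, which proves (ii) after adjusting a sign.

Over $\{\rho x\neq0\}$ the fibres of $Z\to A^0$ are closed half-spaces and contribute nothing. Hence $\cG^\circ$ is the equivariant direct image from $\ker\rho$, and $r^-$ is restriction to its zero section. The unit sphere of $\ker\rho$ modulo $U(1)$ is $C^{(d)}$, on which $u$ is the class of the divisor $\{x(c)=0\}$. This proves (i).

\emph{The algebraic side.} Put $\cS=\cE\ltimes S_1$. The diagram is now the weight $\delta$ part of
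\[
\cS[V^{-1}]\leftarrow\cS\to\cS[U^{-1}],
\]
shifted by $[-d-1]$. Name the generators of the first and last terms of $\cK$ by $\xi$ and $U$. The substitution $V^{-a-1}\mapsto\xi^a/a!$ gives an isomorphism of complexes
\begin{equation}\label{eq:sym}
(\cS[V^{-1}]/\cS)_\delta[-d-1]\cong\Sym^d\cK=\cF_d .
\end{equation}
Under it $u=UV$ becomes $U\partial_\xi$, the derivation induced by $\cK\to\one\to\cK[2]$. This is cup product with $\sum_i\mathrm{pr}_i^*[c]$ on $C^d$, so \eqref{eq:sym} respects $u$.

Apply \eqref{eq:sym} in weight $\delta+l$, for $l\ge0$, and multiply by $V^l$. We obtain maps $\cG^-\to\cF_{d+l}$ with fibre $V^l\cS_{\delta+l}[-d-1]$, a complex in positions $\ge d+l+1$. By Lemma \ref{lem:perverse}, each $\cE_j$ has global cohomology only in degree zero. Hence $H^0(J,\cG^-)\to H^0(C^{(d+l)})=\C$ is injective for $d+l\ge0$ and bijective for $l\gg0$.

A generator of $H^0(J,\cG^-)$ thus gives a map $\cR\to\cG^-$ whose composite with each $\cG^-\to\cF_{d+l}$ is the unit map, up to a nonzero scalar. For large $l$, $C^{(d+l)}$ is a projective bundle over $J$. So both $\cR\to\cF_{d+l}$ and $\cG^-\to\cF_{d+l}$ are isomorphisms in a range of degrees growing with $l$. Therefore $\cR\cong\cG^-$, which proves (i).

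Finally, $\delta+\ell\ge g$, so $\cS_{\delta+\ell}=\cS[U^{-1}]_{\delta+\ell}$ term by term. Thus $U^\ell$ identifies $\cG^+$ with a shift of $\cS_{\delta+\ell}$, and $r^+$ with $U^\ell:\cS_\delta\to\cS_{\delta+\ell}$. By the case $l=\ell$ above, the map $V^\ell$ from $\cS_{\delta+\ell}$ to $\cG^-$ is the fibre of $\cR\to\cF_{d+\ell}$, which is $\eu$. Now (ii) is the identity $V^\ell U^\ell=u^\ell$.
\end{proof}

\subsection{Arbitrary twists}

By Lemma \ref{lem:perverse}, $\cN=q_*(\cE^{\boxtimes E})$ is an exterior module in perverse sheaves on $J_T$.

\begin{theorem}\label{thm:all}
For every twist $M$, the space $\cH^\bullet_\delta(C,M)$ is the cohomology of the stalk at $[M]$ of $(\cN\ltimes\sT)_\delta[-gr]$.
\end{theorem}

\begin{proof}
Let $\widetilde Y$ be the preimage of $J_M\times\ft_\eta^\vee$ under
\[
\prod_e\bigl(A_e^0\oplus(A_e^1)^\vee\bigr)\to J^E\times\R^E .
\]
By the Kempf--Ness theorem, $Y$ is the quotient of $\widetilde Y$ by the free action of the compact form of $G$. By Lemma \ref{lem:half}, we must compute the compactly supported equivariant cohomology of $\widetilde Y\cap\{\re f\ge0\}$.

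We may replace $\{\re f\ge0\}$ by its closed subset $\prod_eZ_e$. It suffices to check this on a fibre over $J^E\times\R^E$, which is a product of level sets of the $m_e$. Each level set has an $\R_{>0}$-action scaling $f_e$, namely $(x,y)\mapsto(\lambda x,s\lambda^{-1}y)$ with $\lambda>0$ chosen to preserve $m_e$. So the $!$-direct image of the constant sheaf under $(\re f_e)_{e\in E}$ is constant on each stratum of the decomposition of $\R^E$ by signs. The set $\{v:\sum_ev_e\ge0\}\setminus\R_{\ge0}^E$ meets each stratum in the empty set or in a set homeomorphic to a closed half-space. It therefore contributes nothing.

The K\"unneth formula now gives
\[
R\Gamma_c(Y,\phi_f\C)[2\ell n]\cong
R\Gamma_c\bigl(J_M\times\ft^\vee_\eta,\ \boxtimes_e\,\cG_{\delta_e}\bigr)\otimes^L_{\C[\fd]}\C[\fg].
\]
By Proposition \ref{prop:edge}, the external product is $(\cE^{\boxtimes E}\ltimes\widetilde S^{\boxtimes E})_\delta[-\sum_e\delta_e-gn]$. The Koszul signs agree up to constants, since degree and weight have the same parity in $\widetilde S$.

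Compute the integral over $\ft_\eta^\vee$ by cellular cochains, and the tensor product by a Koszul complex. Both operations act only on the factor $\widetilde S^{\boxtimes E}$. By Lemma \ref{lem:T} they replace it with $\sT[k]$. Using \eqref{eq:dim}, we find
\[
R\Gamma_c(Y,\phi_f\C)[\dim Y+gr]\cong R\Gamma\bigl(J_M,(\cE^{\boxtimes E}\ltimes\sT)_\delta\bigr).
\]
Proper base change for $q$ completes the proof.
\end{proof}

\section{The periodic hypertoric space}

\subsection{The handle module}

For $\zeta\in\R^E$, the periodic arrangement in $\fg_\R$ consists of the hyperplanes on which some $w_e+\zeta_e$ takes an integer value. We call $e$ the \emph{type} of such a hyperplane. Choose $\zeta$ generic, so that the hyperplanes through any point have independent weights.

Each closed face $F$ is then the moment polytope of a smooth projective toric variety $\fL_F$, on which $G^\vee$ acts. These are the core components of $\mathcal{P}X^!$ and their intersections. Let $I(F)\subset E$ be the set of types of the hyperplanes containing $F$. For $j\in\{0,\pm1\}^E$ put
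\[
\sB_j=\bigoplus_{\substack{F\ \mathrm{mod}\ \fg_\Z\\ I(F)=\operatorname{supp}j}}H^\bullet(\fL_F,\C),
\]
forgetting the cohomological grading, and put $\sB_j=0$ for other $j$. A pair $(F,j)$ amounts to an ordered pair of chambers whose closures meet in $F$.

Suppose $F'$ is a facet of $F$ with $I(F')=I(F)\cup\{e\}$. Let $\sgn(F,F')$ be $1$ or $-1$ according as $w_e|_F$ attains its minimum or its maximum on $F'$. Summing over such pairs modulo translation, define
\[
\iota_e=\sum\sgn(F,F')\,(\fL_{F'}\hookrightarrow\fL_F)_*,\qquad
\pi_e=\sum\sgn(F,F')\,(\fL_{F'}\hookrightarrow\fL_F)^*.
\]

\begin{definition}
The operator $\epsilon_e^+$ on $\sB_j$ is $\iota_e$ if $j_e=-1$ and $\pi_e$ if $j_e=0$. The operator $\epsilon_e^-$ is $-\iota_e$ if $j_e=1$ and $\pi_e$ if $j_e=0$. Each is further multiplied by $(-1)^{\sum_{e'<e}j_{e'}}$.
\end{definition}

The proof of Proposition \ref{prop:one} shows that $\sB$ is an exterior module.

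\begin{remark}
Counting vertices of faces gives $\sum_j\dim\sB_j\,z^j=\Psi(z,-1)$. The space $\sB$ also underlies the Ext algebra which McBreen and Webster \cite{MW} show to be Koszul dual to a noncommutative resolution attached to $X^!$. Our differential has the shape of the Koszul model for Hochschild cohomology. We neither use nor prove this interpretation.
\end{remark}

\subsection{General twists}

\begin{definition}\label{def:general}
A twist $M$ is \emph{general} if $[M]$ is a regular value of each map $\prod_eC^{(i_e)}\to J^E\to J_T$ with $0\le i_e\le2g$. Points outside the image count as regular.
\end{definition}

This is a dense Zariski open condition. By Lemma \ref{lem:E}, the perverse sheaves $\cN_j$ are locally constant near a general $[M]$. Hence $\sN(C,M):=\cN_{[M]}[-gr]$ is an exterior module in finite-dimensional vector spaces, and Theorem \ref{thm:all} reads
\begin{equation}\label{eq:general}
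\cH^\bullet_\delta(C,M)\cong H^\bullet\bigl((\sN(C,M)\ltimes\sT)_\delta\bigr).
\end{equation}

\begin{lemma}\label{lem:constant}
For general $M$, the equivalence class of $\sN(C,M)$ is the same for all $C,c,M$ of a given genus.
\end{lemma}

\begin{proof}
Take a family of pointed curves over a connected complex manifold. Locally on the base, choose a coordinate along the marked section and use it to form $\Xi,\iota,\pi$ in the family. This gives $\cN$ on the relative $J_T$, compatibly with restriction to fibres.

By Lemma \ref{lem:E}, $\cN$ is built from direct images of constant sheaves under proper maps which are submersions over the general locus. So it is locally constant there. That locus is the complement of a proper analytic subset, and hence is connected. Any two pointed curves of genus $g$ occur in such a family.
\end{proof}

\begin{proposition}\label{prop:one}
If $g=1$ and $M$ is general, then $\sN(C,M)$ is equivalent to $\sB$.
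\end{proposition}

\begin{proof}
Write $C=J=\R/\Z\times\R/\Z$, so that $J_T$ is a product of two copies of $\ft_\R/\ft_\Z$. A twist is general exactly when it avoids those subgroups $q(J^I)$, $I\subset E$, which are proper. Let $\bar\zeta$ be the image of $\zeta$ in the first copy. Since $\zeta$ is generic, the whole torus $\{\bar\zeta\}\times\ft_\R/\ft_\Z$ consists of general twists.

By unimodularity, each surjection $J^I\to J_T$ splits. So the local systems $\cN_j[-r]$ on this torus have unipotent monodromy. Their stalk $\sN$ is the compactly supported cohomology of $\cN$ on the universal cover $\ft_\R$.

Let $\cM$ be obtained by pulling $\cE$ back to $\R/\Z\times\R$ and taking the $!$-direct image to $\R/\Z$. It is a module over $R=\C[s^{\pm1}]$, where $s$ is the deck transformation. Let $\Pi\cong\fg_\R/\fg_\Z$ be the fibre of $(\R/\Z)^E$ over $\bar\zeta$. Base change and the K\"unneth formula identify $\sN$ with the derived $\fg_\Z$-coinvariants of
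\begin{equation}\label{eq:mellin}
R\Gamma\bigl(\Pi,\cM^{\boxtimes E}\bigr).
\end{equation}
By unipotence, the result is unchanged if we extend scalars to $\C[[h_e:e\in E]]$, where $s_e=\exp h_e$.

We compute $\cM$ from Lemma \ref{lem:E}. The sheaves $\cM_{\pm1}$ are skyscrapers at $0$ with stalk $R$. Away from $0$, $\cM_0$ is constant with stalk $H^1_c(\R)=R/(s-1)$. At $0$, the subsheaf $\Delta\subset\Xi$ contributes $H_c^1(\R\setminus\Z)=R\nu$, where $\nu$ generizes to $1$ on both sides and $\iota(1)=\pm(s-1)\nu$. So the stalk of $\cM_0$ at $0$ is $R\nu\oplus R\nu'$, with $\pi(\nu)=0$ and $\pi(\nu')$ a nonzero scalar.

The generization map from this stalk to $\C^2$ is onto. Indeed, its cokernel is $H^1_c$ of $\Xi$ on a strip around the punctures. This is dual to $H^{-1}$ of $\Xi$ on the strip, which vanishes. So we may choose $\nu'$ to generize to $1$ on the right and $0$ on the left. Over $\C[[h]]$, put $\nu_+=\nu'$ and $\nu_-=\frac{s-1}{h}\nu-\nu'$. Then $\nu_-$ generizes to $1$ on the left and $0$ on the right, and
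\begin{equation}\label{eq:ops}
\iota(1)=h(\nu_++\nu_-),\qquad\pi(\nu_\pm)=\pm1,
\end{equation}
up to nonzero scalars which do not affect the equivalence class.

All of this is defined over $\C[h]$, and we may compute there, since the answer will be graded and finite-dimensional. We have shown that $\cM_0$ is the direct image under $[0,1]\to\R/\Z$ of the sheaf with stalk $\C[h]$ at both endpoints and $\C[h]/h$ in between.

The preimage of $\Pi$ in the cube $[0,1]^{E\setminus I}\times\{0\}^I$ is the disjoint union of the faces $F$ with $I(F)=I$, modulo translation. Hence the weight $j$ part of \eqref{eq:mellin} is a sum over the faces indexing $\sB_j$. The summand for $F$ is the cohomology of a sheaf on $F$. Its stalk at a point is the polynomial ring in the $h_e$, for $e$ the types of the hyperplanes through that point.

This sheaf is a direct sum of constant sheaves on closed faces, so it has no higher cohomology. It is also the sheaf of equivariant cohomology groups of the fibres of the moment map $\fL_F\to F$, with $\gamma\in\fg=H^2(BG^\vee)$ acting by $\sum_ew_e(\gamma)h_e$. Its global sections are therefore $H^\bullet_{G^\vee}(\fL_F)$. This module is free over $\Sym\fg$, so the derived coinvariants are $H^\bullet(\fL_F)$.

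Finally, the equivariant Gysin map from a facet $F'$ of type $e$ is multiplication by $\sgn(F,F')h_e$. So \eqref{eq:ops} induces $\iota_e$ and $\pi_e$.
\end{proof}

\subsection{Enumerative invariants from handles}

\begin{proposition}\label{prop:g}
In any genus, if $M$ is general then $\sN(C,M)$ is equivalent to $\sB^{\otimes g}$.
\end{proposition}

\begin{proof}
We may assume $g\ge2$. Take a one-parameter algebraic smoothing of the stable curve consisting of a $\PP^1$, which carries $c$, and $g$ elliptic tails $\Sigma_1,\dots,\Sigma_g$. Restrict it to a small disc and form $\Xi$ on the smooth fibres. The Jacobians form an abelian scheme with special fibre $\prod_i\Sigma_i$. The Abel--Jacobi map extends; it contracts the $\PP^1$ to $0$ and embeds $\Sigma_i$ as the $i$th factor.

Let $\Xi',\iota',\pi'$ be the nearby cycles of $\Xi,\iota,\pi$ on $\prod_i\Sigma_i$. The sheaf $\Xi'$ is perverse and self-dual. It is supported on the union of the $\Sigma_i$, and equals $\C[1]$ there away from $0$. By Beilinson's gluing construction, applied to a function which is a coordinate on each branch, it is given by a diagram
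\[
\C^g\xrightarrow{\mathrm{can}}\Phi\xrightarrow{\mathrm{var}}\C^g
\]
with zero composite. Since each $\Sigma_i$ has Euler characteristic zero, $\dim\Phi=\chi(C,\Xi)=2g$.

The stalk of $\Xi'$ at $0$ is the cohomology of $\Xi$ on a sphere with $g$ holes containing $c$. This has no $H^{-1}$, so $\mathrm{can}$ is injective. By duality $\mathrm{var}$ is surjective. The diagram is therefore exact, and $\Xi'\cong\bigoplus_i\Xi_i$, where $\Xi_i$ is the tilting sheaf of $(\Sigma_i,0)$.

The cokernel of $\iota'$ is the nearby cycle sheaf of $\nabla$. The constant function on the holed sphere gives a class in $H^{-1}$ of its stalk at $0$, restricting to $1$ on every branch. So the image of $\iota'$ is spanned by $\mathrm{can}(1,\dots,1)$. That is, $\iota'$ is a nonzero multiple of $\sum_i\iota_i$. Dually, $\pi'$ is a nonzero multiple of $\sum_i\pi_i$.

Nearby cycles commute with proper direct images and with external products over the disc \cite[Chapter 1]{Sch}, and hence with convolution and exterior powers. The exterior algebra of a direct sum is the tensor product of the exterior algebras. So the nearby cycles of $\cN$ are equivalent to the external product of the $g$ modules $\cN$ attached to the $\Sigma_i$.

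The closure of the nongeneral locus of the smooth fibres meets the special fibre of $J_T$ in a proper subvariety. Choose a point outside it, all of whose $g$ components are general. The stalk of the nearby cycles there is the stalk of $\cN$ at a general twist on a nearby smooth curve. Now apply Proposition \ref{prop:one} and Lemma \ref{lem:constant}.
\end{proof}

Combining this with \eqref{eq:general} gives our main result.

\begin{theorem}\label{thm:main}
For every curve $C$ of genus $g$, every general twist $M$ and every $\delta$,
\[
\cH^\bullet_\delta(C,M)\cong H^\bullet\bigl((\sB^{\otimes g}\ltimes\sT)_\delta\bigr).
\]
\end{theorem}

\subsection{Explicit formulae}

Let $\Upsilon_g(z,\tau)=\sum_{\delta\in\Z^E}DT_\delta(C,M)z^\delta$, where in each term $M$ is a general twist of the appropriate degree.

\begin{theorem}\label{thm:explicit}
We have $\Upsilon_g=\Psi^g\Upsilon_0$, with $\Psi$ as in Theorem \ref{thm:B} and
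\begin{equation}\label{eq:zero}
\Upsilon_0=\sum_{\delta\in\Z^E}\frac{z^\delta\,\tau^{k-|\delta|}}{(\tau^2-1)^k}\sum_{I}\prod_{e\in I}\bigl(\tau^{2|\delta_e|}-1\bigr).
\end{equation}
Here $I$ runs over the subsets of $E$ such that $\eta$ lies in the cone spanned by the $\delta_ew_e$, $e\in I$.
\end{theorem}

\begin{proof}
Put $t=\tau^2$ and $\kappa(z)=(1-z)(1-tz)$. Square brackets around a condition denote its indicator function.

\emph{The stable locus.} Given $(x,y)$, let $O=\prod_eO_e\subset\R^E$. Here $O_e$ is $\R$, $\R_{>0}$, $\R_{<0}$ or $\{0\}$, according as both of $x_e,y_e$, only $x_e$, only $y_e$, or neither is nonzero. Let $o$ be the number of $e$ of the last kind. As $\eta$ is generic, $(x,y)$ is stable exactly when $O$ meets $\ft_\eta^\vee$, and the intersection is then an open cell of dimension $r-o$.

Decompose $\ft_\eta^\vee$ into cells $\Gamma$ by the signs of the $m_e$. Taking Euler characteristics gives
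\[
[\text{stable}]=\sum_\Gamma(-1)^{r+\dim\Gamma}(-1)^o[\Gamma\subset O].
\]
The function $(-1)^o[\Gamma\subset O]$ is a product over $e$. Its factors are $1-[x_e=0]$, $1-[y_e=0]$ or $1-[x_e=0]-[y_e=0]$, according as $m_e$ is positive, negative or zero on $\Gamma$. Thus
\[
[\text{stable}]=\sum_{I\cap I'=\emptyset}c_{I,I'}\,[x_I=0,\ y_{I'}=0],
\]
with integers $c_{I,I'}$ depending only on the weights and on $\eta$. Now use Lemma \ref{lem:half} and the linearity of $f$ in $y$. Writing $\int d\chi_t$ for integration of constructible functions, we get
\begin{equation}\label{eq:integral}
DT_\delta(C,M)=\frac{\tau^{(1-g)k-\sum\delta_e}}{(t-1)^k}\sum_{I,I'}c_{I,I'}\int_{J_M}\prod_{e\in I'}t^{\delta_e}\prod_{e\notin I\cup I'}t^{h^0(L_e)}\,d\chi_t .
\end{equation}
For $g=0$, the same expansion on $W_\delta$ shows that this equals $\tau^{k-|\delta|}\chi_t(Q_\delta)$. Stratifying $W_\delta$ by supports gives \eqref{eq:zero}.

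\emph{Reduction to genus zero.} For $L\in J$ and $a\in\Z$, let $h_a=h^0(L((a+g-1)c))$ and $a_+=\max(a,0)$. Define constructible functions $p_j$ on $J$ by
\[
\sum_jp_j(L)z^j=\frac{\kappa(z)}{z}\sum_a\frac{t^{h_a}-1}{t-1}z^a .
\]
Since $h_a=a_+$ for $|a|\ge g$, we have $p_j=0$ for $|j|>g$. Dividing by $\kappa/z$ gives $t^{h_a}-1=\sum_jp_j(t^{(a-j)_+}-1)$. Taking $a\gg0$ shows that $\sum_jp_j=\sum_jp_jt^{-j}=1$. Hence
\[
(1,\ t^a,\ t^{h_a})=\sum_jp_j(L)\,(1,\ t^{a-j},\ t^{(a-j)_+}).
\]
Substitute this in \eqref{eq:integral} for each $e$. The result is
\begin{equation}\label{eq:reduce}
DT_\delta(C,M)=\sum_{j\in[-g,g]^E}\tau^{-gk-\sum j_e}\,n_j\,DT_{\delta-j}(\PP^1),
\end{equation}
where $n_j=\int_{J_M}\prod_ep_{j_e}\,d\chi_t$. If $F_i$ denotes the fibre of $\prod_eC^{(i_e)}\to J_T$ over $[M]$, then
\begin{equation}\label{eq:nj}
\sum_jn_jz^j=\prod_ez_e^{-g}\kappa(z_e)\cdot\sum_i\chi_t(F_i)z^i .
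\end{equation}

\emph{Riemann--Roch.} The coefficients with $j\in[-g,g]^E$ involve only the $F_i$ with all $i_e\le2g$. For general $M$ these are smooth, with trivial normal bundle of rank $gr$. Let $\beta$ be the multiplicative class with series $\beta(u)=u(1-te^{-u})/(1-e^{-u})$. For such $i$,
\begin{equation}\label{eq:RR}
\chi_t(F_i)=(1-t)^{-gr}\int_{\prod C^{(i_e)}}[J_M]\prod_e\beta(TC^{(i_e)}).
\end{equation}
We evaluate \eqref{eq:nj} using the right side of \eqref{eq:RR} for all $i$. The result will be supported in $[-g,g]^E$, and so will equal $\sum_jn_jz^j$.

Let $\sigma_1,\dots,\sigma_g\in H^2(J)$ be the products of the pairs in a symplectic basis of $H^1(J)$, and let $\theta=\sum_l\sigma_l$. By \cite{Mac},
\[
c(TC^{(d)})=(1+u)^{d-2g+1}\prod_l(1+u-\sigma_l).
\]
Moreover $\int_{C^{(d)}}\sigma u^{d-a}=1$ if $\sigma$ is a product of $a\le d$ distinct $\sigma_l$, and the other monomials in the symplectic basis pair to zero with powers of $u$. Therefore
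\[
\int_{C^{(d)}}\sigma\,\beta(TC^{(d)})=(1-t)^{g-1}\operatorname*{Res}_{u=0}\ \beta^{d-2g+1}(u\beta)^a(\beta-u\beta')^{g-a}\frac{du}{u^{d+1}} .
\]
The substitution $z=u/\beta(u)$ satisfies $dz/du=\kappa(z)/(1-t)$. It turns the right side into the coefficient of $z^d$ in $((1-t)z)^a\kappa(z)^{g-a-1}$. So, pushing forward to $J$,
\[
z^{-g}\kappa(z)\sum_dz^d\beta(TC^{(d)})\ \longmapsto\ (1-t)^g\exp\Bigl(\frac{\kappa(z)}{(1-t)z}\,\theta\Bigr).
\]
The Gaussian formula in an exterior algebra, followed by Cauchy--Binet and unimodularity, gives
\[
\int_{J_M}\exp\Bigl(\sum_e\lambda_e\theta_e\Bigr)=\det\Bigl(\sum_e\lambda_ew_e\otimes w_e\Bigr)^g=\Bigl(\sum_{b\in\mathbb{B}^!}\prod_{e\in b}\lambda_e\Bigr)^g .
\]
The powers of $1-t$ cancel, since $n=k+r$. We are left with
\[
\sum_jn_jz^j=\Bigl(\sum_{b\in\mathbb{B}^!}\prod_{e\in b}\frac{\kappa(z_e)}{z_e}\Bigr)^g .
\]
Replacing each $z_e$ by $z_e/\tau$ and dividing by $\tau^{gk}$, as \eqref{eq:reduce} requires, gives $\Psi^g$.
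\end{proof}

We close with two examples for $X=T^\vee\PP^1$. Here $G=\C^\times$, $E=\{1,2\}$, $w_1=w_2=\eta=1$, and $M=L_1\otimes L_2^{-1}$. Stability means $x\ne0$. Integrating out $y$ in Lemma \ref{lem:half} gives $\cH^\bullet_0(C,M)=H^{\bullet+g-1}(K)$, where $K$ is the projective variety of triples $(L_1,L_2,[x_1:x_2])$ with $\deg L_e=g-1$.

\begin{example}\label{ex:impure}
Let $g=2$ and let $M$ be general. The equation $M\cong\mathcal O(p-p')$ has two solutions. So $K$ consists of two copies of $C$ joined by two projective lines, forming a cycle. Its Betti numbers are $1,9,4$, and $H^1(K)$ contains a class of weight zero. The torus fixed locus is $C\sqcup C$, with Betti numbers $2,8,2$. Thus the cohomology is impure, and is not a sum of shifted contributions of fixed components.

On the dual side, $\mathcal{P}X^!$ has two core components modulo translation, both projective lines. So $\sB_0=\C^4$ and $\sB_{\pm1_e}=\C$. The complex of Theorem \ref{thm:main} is
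\[
\C^4\to\C^{16}\to\C^8,
\]
in degrees $-1,0,1$. Its differentials have ranks $3$ and $4$, giving $1,9,4$ again. Theorem \ref{thm:explicit} gives $DT_0=-4\tau^{-1}$, in agreement with $\chi_t(K)=1-(5+4t)+4t$.
\end{example}

\begin{example}\label{ex:special}
Let $g=3$ and let $M$ be trivial. If $C$ is not hyperelliptic, then $K=C^{(2)}\times\PP^1$. If $C$ is hyperelliptic, $K$ has a second three-dimensional component, the $\PP^3$ of pairs of sections of the $g^1_2$. So $\cH^4_0(C,M)$ has dimension one in the first case and two in the second. The hypothesis on the twist in Theorem \ref{thm:main} therefore cannot be removed.
\end{example}

\end{document}
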